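\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Minimal Displacement in $L_1$ and Extremality in Lebesgue Spaces]
{Minimal Displacement in $L_1$ and Extremality in Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Goebel's minimal displacement problem for the space $L_1[0,1]$ by showing that its minimal displacement characteristic equals $1-1/k$, the largest possible value. First we retract $L_1$ nonexpansively onto a weakly compact convex set of monotone functionals of Brownian motion. Then, for every $k\geq 1$, we construct a $k$-Lipschitz self-mapping of this set that moves each point by more than $1-1/k$. In the last section we deduce that an infinite dimensional space $L_1(\mu)$ is extremal exactly when it is not isometric to any $\ell_1(\Gamma)$, and we prove that the characteristic of $L_p[0,1]$ tends to $1-1/k$ as $p$ decreases to $1$. This yields a separable reflexive space which is extremal but not strictly extremal.
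\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

All Banach spaces in this paper are real, and $B_X$ stands for the closed unit ball of $X$. If $C\subset X$ is nonempty, bounded, closed and convex, the \emph{minimal displacement} of a mapping $T:C\to C$ is
$$
d(T)=\inf\left\{\|x-Tx\|:x\in C\right\}.
$$
In 1973 Goebel \cite{Goebel1973} proved that, if $T$ is $k$-Lipschitz with $k\geq 1$, then
\begin{equation}\label{eq:Goebel}
d(T)\leq\Big(1-\frac1k\Big)r(C),\qquad\text{where}\quad r(C)=\inf_{z\in C}\sup_{x\in C}\|x-z\|.
\end{equation}
The \emph{minimal displacement characteristic} of $X$ is the function
$$
\psi_X(k)=\sup\left\{d(T):\ T:B_X\to B_X \text{ is $k$-Lipschitz}\right\},\qquad k\geq 1.
$$
By \eqref{eq:Goebel} we have $\psi_X(k)\leq 1-1/k$, and $X$ is called \emph{extremal} if equality holds for all $k$. When $X$ is infinite dimensional, $\psi_X(k)>0$ for every $k>1$ by a theorem of Lin and Sternfeld \cite{LinSternfeld}.

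The minimal displacement problem asks for the characteristics of the classical spaces and, in particular, which of these spaces are extremal. Accounts of it can be found in \cite{CasiniGoebel,Goebel2001,GoebelKirk}. For estimates of $\psi_X$ and of the closely related constant of retraction onto the sphere, see also \cite{CasiniPiasecki,GMMV,Mahesh}. The standard extremal spaces are $c_0$, $c$ and $C[0,1]$. Bolibok \cite{Bolibok} added the finite codimensional subspaces of $C[0,1]$, and Bolibok, Wi\'snicki and Wo\'sko \cite{BWW} added the separable infinite dimensional $L_1$-preduals and the separable $C^*$-algebras not of type I. All these spaces contain $c_0$. In the opposite direction, neither Hilbert space nor $\ell_1$ is extremal (see \cite[Chapter 20]{GoebelKirk}).

The space $L_1[0,1]$ has an intermediate position. It has long been known that \eqref{eq:Goebel} is sharp on the set of probability densities, where the displacement can be $2(1-1/k)$ (see again \cite[Chapter 20]{GoebelKirk}). This set, however, is not a nonexpansive retract of the ball, so the example does not determine $\psi_{L_1}$. As far as we know, the value $\psi_{L_1}(k)$ had not been found for any $k>1$, and it was undecided whether $L_1[0,1]$ is extremal.

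Our main result, Theorem \ref{thm:main}, settles this case:
$$
\psi_{L_1}(k)=1-\frac1k\qquad\text{for every }k\geq 1.
$$
Thus $\ell_1$ and $L_1[0,1]$ have different characteristics, although each is finitely representable in the other. We realize $L_1$ on the Wiener space. Given a function $x$, we multiply its martingale by $k$, add the underlying Brownian motion, and record the side on which the sum leaves the interval $(-1,1)$. This operation is $k$-Lipschitz. It moves $x$ far provided that the martingale of $x$ does not work against the Brownian motion, and we secure this by first retracting onto a set of monotone functions. Section \ref{sec:retract} constructs the retraction, and Section \ref{sec:main} contains the displacement estimate.

In Section \ref{sec:Lebesgue} we identify all extremal spaces $L_1(\mu)$. We also smooth the construction to obtain a lower estimate of $\psi_{L_p}$ that is asymptotically exact as $p\to 1$. It follows that an extremal space can even be reflexive.

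We now fix the notation. Let $\Omega$ be the space of continuous functions $\omega:[0,\infty)\to\mathbb{R}$ with $\omega(0)=0$, let $\Prob$ be the Wiener measure on $\Omega$, and let $\E$ denote integration with respect to $\Prob$. We put $W_t(\omega)=\omega(t)$ and write $(\F_t)$ for the usual augmented filtration of $W$. For $1\leq p\leq\infty$ we set $L_p=L_p(\Omega,\Prob)$. This space is isometric to $L_p[0,1]$, since $\Prob$ is a nonatomic Borel probability on a Polish space. For $s>0$, the truncation at level $s$ is $[u]_s=\max\{-s,\min\{u,s\}\}$.

Besides the optional stopping theorem, we use the following facts (see \cite[Chapters V and VIII]{RevuzYor}).
\begin{enumerate}
\item[(W1)] For $x\in L_1$, the martingale $\E[x\,|\,\F_t]$ has a continuous version, which we denote by $(x_t)$. We have $x_0=\E x$. If $x\in L_2$, then $x_t=\E x+\int_0^ta_s\,dW_s$ for a predictable process $a$ with $\E\int_0^\infty a_s^2\,ds<\infty$.
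\item[(W2)] (Cameron--Martin.) If $h(t)=\int_0^tg(s)\,ds$ with $g\in L_2[0,\infty)$, then the image of $\Prob$ under $\omega\mapsto\omega+h$ has density
$$
\exp\Big(\int_0^\infty g\,dW-\frac12\int_0^\infty g(s)^2\,ds\Big)
$$
with respect to $\Prob$. In particular this translation preserves null sets, so that $x(\cdot+h)$ is well defined almost everywhere for every $x\in L_1$.
\end{enumerate}

\section{A nonexpansive retraction onto monotone functions in $L_1$}\label{sec:retract}

In this short section we introduce the set on which the construction takes place. It consists of functions that increase with the increments of the Brownian path, an order already used in \cite{Barbato} to study correlation inequalities.

\begin{dfn}\label{dfn:C}
Let $H$ be the set of functions $h(t)=\int_0^tg(s)\,ds$ with $g\in L_2[0,\infty)$ and $g\geq 0$. A function $x\in L_1$ is \emph{monotone} if, for each $h\in H$,
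$$
x(\omega+h)\geq x(\omega)\quad\text{for almost every }\omega.
$$
It is \emph{odd} if $x(-\omega)=-x(\omega)$ for almost every $\omega$. We denote by $M$ the set of monotone functions, and we put
$$
K=\left\{x\in M:\ x\text{ is odd and }|x|\leq 1\right\}.
$$
\end{dfn}

The set $M$ is a convex cone that contains all constants and is stable under finite maxima and minima. It is closed in $L_1$: if $x_n\to x$ almost everywhere, then $x_n(\cdot+h)\to x(\cdot+h)$ almost everywhere by (W2). Hence $K$ is a closed convex subset of an order interval, and so it is weakly compact. Note that $0\in K$.

Our Lipschitz estimates will come from the next lemma. Part (a) is the observation of Crandall and Tartar \cite{CrandallTartar}, and part (b) is a case of the nonlinear interpolation theorem that goes back to Orlicz \cite{Orlicz}. We include the short proofs.

\begin{lem}\label{lem:order}
Let $A:L_\infty\to L_\infty$ be an order preserving mapping such that $\E(Ax-Ay)\leq\E(x-y)$ whenever $y\leq x$.
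\begin{enumerate}
\item[(a)] For all $x,y\in L_\infty$ we have $\|Ax-Ay\|_1\leq\|x-y\|_1$.
\item[(b)] Suppose also that, for some $b>0$, the inequality $A(x+c)\leq Ax+bc$ holds for all $x\in L_\infty$ and all constants $c\geq 0$. Then
$$
\|Ax-Ay\|_p\leq b^{1-1/p}\|x-y\|_p\qquad(x,y\in L_\infty,\ 1<p<\infty).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Both $Ax$ and $Ay$ lie between $A(x\wedge y)$ and $A(x\vee y)$. Therefore
$$
\E|Ax-Ay|\leq\E\big(A(x\vee y)-A(x\wedge y)\big)\leq\E(x\vee y-x\wedge y)=\E|x-y|,
$$
which is (a).

For (b), fix $s>0$ and put $z=y+[x-y]_s$. From $z\leq y+s$ and $y\leq z+s$ we get $|Az-Ay|\leq bs$. Hence, by (a),
$$
\E\big(|Ax-Ay|-bs\big)^+\leq\E|Ax-Az|\leq\E|x-z|=\E\big(|x-y|-s\big)^+.
$$
Multiply by $p(p-1)s^{p-2}$ and integrate over $s>0$. Since
$$
p(p-1)\int_0^\infty(u-bs)^+s^{p-2}\,ds=b^{1-p}u^p\qquad(u\geq 0),
$$
the result is $b^{1-p}\|Ax-Ay\|_p^p\leq\|x-y\|_p^p$.
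\end{proof}

\begin{thm}\label{thm:retraction}
There is a mapping $Q:L_1\to K$ such that $Qx=x$ for $x\in K$ and
$$
\|Qx-Qy\|_p\leq\|x-y\|_p\qquad(x,y\in L_p,\ 1\leq p<\infty).
$$
\end{thm}

\begin{proof}
Let $P$ be the nearest point projection of the Hilbert space $L_2$ onto the closed convex cone $M\cap L_2$. Such projections are familiar from isotonic regression (see \cite{Brunk}); we verify the properties that we need. For every $x\in L_2$,
\begin{equation}\label{eq:variational}
\E\big[(x-Px)(w-Px)\big]\leq 0\qquad(w\in M\cap L_2).
\end{equation}
The choices $w=Px\pm1$ give $\E Px=\E x$. Since $M+c=M$ for each constant $c$, we also have $P(x+c)=Px+c$ and $Pc=c$.

Next we check that $P$ is order preserving. Let $x\leq y$, and put $u=Px$, $v=Py$ and $f=(u-v)^+$. Apply \eqref{eq:variational} to $x$ with $w=u\wedge v=u-f$, and to $y$ with $w=u\vee v=v+f$. We obtain $\E[(x-u)f]\geq0$ and $\E[(y-v)f]\leq0$. Subtracting,
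$$
\E f^2=\E[(u-v)f]\leq\E[(x-y)f]\leq0,
$$
so $u\leq v$. In particular $|x|\leq c$ implies $|Px|\leq c$. Lemma \ref{lem:order}, with $b=1$, now shows that the restriction of $P$ to $L_\infty$ is nonexpansive for each norm $\|\cdot\|_p$, $1\leq p<\infty$.

Let $(Jx)(\omega)=-x(-\omega)$. Then $J$ is a linear isometric involution of each $L_p$, and its fixed points are the odd functions. If $x\in M$ and $h\in H$, then
$$
(Jx)(\omega+h)=-x(-\omega-h)\geq-x(-\omega)=(Jx)(\omega)
$$
almost everywhere. Thus $J(M)=M$, and the uniqueness of nearest points gives $PJ=JP$. Consequently $P$ maps odd functions to odd functions. So does truncation. It follows that
$$
Qx=P\Big(\Big[\frac{x+Jx}{2}\Big]_1\Big)
$$
belongs to $K$ for all $x\in L_1$. Each of the three operations that make up $Q$ fixes the points of $K$ and is nonexpansive for $\|\cdot\|_p$.
\end{proof}

\section{The minimal displacement characteristic of $L_1$}\label{sec:main}

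We come to the main result. It should be compared with the classical estimate for the sequence space, which shows that no mapping transplanted from $\ell_1$ can reach the value $1-1/k$.

\begin{thm}[see {\cite[Chapter 20]{GoebelKirk}}]\label{thm:l1}
For every $k>1$,
$$
\psi_{\ell_1}(k)\leq
\begin{cases}
\dfrac{2+\sqrt3}{4}\Big(1-\dfrac1k\Big)&\text{if }k\leq3+2\sqrt3,\\[3mm]
\dfrac{k+1}{k+3}&\text{if }k>3+2\sqrt3.
\end{cases}
$$
In particular $\psi_{\ell_1}(k)<1-1/k$.
\end{thm}

We shall use instead a mapping whose values are functions of modulus one. Let $f:[0,\infty)\to\mathbb{R}$ be continuous and unbounded. Put
$$
\tau(f)=\min\{t\geq0:|f(t)|\geq1\},\qquad e(f)=\operatorname{sgn}f(\tau(f))\in\{-1,1\}.
$$
For any two such functions $f$ and $g$,
\begin{equation}\label{eq:paths}
e(-f)=-e(f),\qquad\text{and}\qquad f\leq g\ \Longrightarrow\ e(f)\leq e(g).
\end{equation}
The first assertion is clear. For the second, suppose that $e(f)=1$. Then $g>-1$ on $[0,\tau(f)]$ and $g(\tau(f))\geq1$. Hence $\tau(g)\leq\tau(f)$ and $e(g)=1$.

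\begin{dfn}\label{dfn:S}
The \emph{exit mapping} $S:L_\infty\to L_\infty$ is given by
$$
(Sx)(\omega)=e\big(t\mapsto x_t(\omega)+W_t(\omega)\big).
$$
\end{dfn}

The definition makes sense for almost every $\omega$, because $(x_t)$ is bounded while almost every Brownian path is unbounded.

\begin{lem}\label{lem:S}
The mapping $S$ is order preserving, and
$$
\|Sx-Sy\|_1\leq\|x-y\|_1\qquad(x,y\in L_\infty).
$$
\end{lem}

\begin{proof}
If $y\leq x$, then almost surely $y_t\leq x_t$ for all rational $t$, and hence for all $t$. By \eqref{eq:paths} we get $Sy\leq Sx$.

Fix $x\in L_\infty$, put $Z_t=x_t+W_t$, and consider the almost surely finite stopping time $\tau=\tau(Z)$. If $|\E x|\geq1$, then $\tau=0$ and $Sx$ is the constant $\operatorname{sgn}\E x$. If $|\E x|<1$, then $(Z_{t\wedge\tau})$ is a martingale bounded by $1$ that converges to $Z_\tau=Sx$, and so $\E Sx=Z_0=\E x$. In both cases
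$$
\E Sx=[\E x]_1.
$$
Therefore $\E(Sx-Sy)\leq\E(x-y)$ whenever $y\leq x$, and Lemma \ref{lem:order}(a) applies.
\end{proof}

The following lemma describes what monotonicity means for the martingale of a function.

\begin{lem}\label{lem:martingale}
Let $x\in K$.
\begin{enumerate}
\item[(a)] For each $h\in H$ and almost every $\omega$,
$$
x_t(\omega+h)\geq x_t(\omega)\quad\text{and}\quad x_t(-\omega)=-x_t(\omega)\qquad\text{for all }t\geq0.
$$
\item[(b)] The process $(x_tW_t)$ is a submartingale.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $t\geq 0$ and a bounded Borel representative of $x$. For $\omega,\omega'\in\Omega$ define the concatenated path
$$
(\omega\oplus_t\omega')(r)=\omega(r\wedge t)+\omega'\big((r-t)^+\big).
$$
By the independence and stationarity of Brownian increments, concatenation carries $\Prob\otimes\Prob$ to $\Prob$, and
\begin{equation}\label{eq:conditional}
x_t(\omega)=\int_\Omega x(\omega\oplus_t\omega')\,d\Prob(\omega')
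\end{equation}
for almost every $\omega$. By (W2), for almost every $\omega$ this formula is also valid at $\omega+h$. Now
$$
(\omega+h)\oplus_t\omega'=\omega\oplus_t\omega'+h(\cdot\wedge t),
$$
and $h(\cdot\wedge t)\in H$. Since $x$ is monotone, Fubini's theorem gives $x_t(\omega+h)\geq x_t(\omega)$ almost everywhere. The function $x_t$ is odd because $\omega\mapsto-\omega$ preserves both $\Prob$ and $\F_t$. Outside one null set these two relations hold for all rational $t$, and the paths of $(x_t)$ at $\omega$, $\omega+h$ and $-\omega$ are continuous. This proves (a).

For (b), let $0\leq s<t$ and $E\in\F_s$. After changing $E$ by a null set, we may assume that $E\in\sigma(W_r:r\leq s)$. The function $h(r)=r\wedge t-r\wedge s$ belongs to $H$ and vanishes on $[0,s]$. Thus $\mathbf{1}_E(\omega+\lambda h)=\mathbf{1}_E(\omega)$ for all $\lambda>0$. By the monotonicity of $x$ and (W2),
$$
\E[\mathbf{1}_Ex]\leq\E\big[(\mathbf{1}_Ex)(\cdot+\lambda h)\big]
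=\E\Big[\mathbf{1}_E\,x\,\exp\Big(\lambda(W_t-W_s)-\frac{\lambda^2(t-s)}2\Big)\Big].
$$
The two outer terms agree at $\lambda=0$. As $x$ is bounded, we may differentiate under the integral sign at that point, and we obtain $\E[\mathbf{1}_Ex(W_t-W_s)]\geq0$. Conditioning on $\F_t$ and on $\F_s$, we conclude that
$$
\E[\mathbf{1}_Ex_tW_t]=\E[\mathbf{1}_ExW_t]\geq\E[\mathbf{1}_ExW_s]=\E[\mathbf{1}_Ex_sW_s],
$$
which is (b).
\end{proof}

\begin{thm}\label{thm:main}
Let $k\geq1$ and define $F_k:L_1\to L_1$ by $F_kx=S(kQx)$. Then $F_k$ is $k$-Lipschitz, it takes its values in $K$, and
$$
\|x-F_kx\|_1>1-\frac1k\qquad\text{for every }x\in L_1.
$$
Consequently $\psi_{L_1}(k)=1-1/k$, that is, $L_1[0,1]$ is extremal.
\end{thm}

\begin{proof}
The mapping $F_k$ is $k$-Lipschitz by Theorem \ref{thm:retraction} and Lemma \ref{lem:S}. We prove the remaining assertions in three steps. In the first two, $x$ is a fixed element of $K$, and
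$$
Z_t=kx_t+W_t,\qquad\tau=\tau(Z).
$$
Since $x$ is odd, $Z_0=k\,\E x=0$. Hence $0<\tau<\infty$ almost surely, and $F_kx=S(kx)=Z_\tau$.

\textbf{Step 1.} (\textit{Invariance of $K$.}) Let $h\in H$. We have $W_t(\omega+h)\geq W_t(\omega)$ and $W_t(-\omega)=-W_t(\omega)$. Together with Lemma \ref{lem:martingale}(a), this shows that for almost every $\omega$
$$
Z_t(\omega+h)\geq Z_t(\omega)\quad\text{and}\quad Z_t(-\omega)=-Z_t(\omega)\qquad\text{for all }t\geq0.
$$
By \eqref{eq:paths}, the function $F_kx$ is monotone and odd. Its modulus is one, so $F_kx\in K$. As $F_k=F_k\circ Q$, we get $F_k(L_1)\subset K$.

\textbf{Step 2.} (\textit{Displacement on $K$.}) Since $|Z_\tau|=1$ and $|x|\leq1$, we have $|x-Z_\tau|=1-xZ_\tau$. Moreover $Z_\tau$ is $\F_\tau$-measurable and $\E[x\,|\,\F_\tau]=x_\tau$. Therefore
\begin{equation}\label{eq:distance}
\|x-F_kx\|_1=1-\E[x_\tau Z_\tau].
\end{equation}
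Using $Z_\tau=kx_\tau+W_\tau$ twice, we find
\begin{equation}\label{eq:identity}
1=Z_\tau^2=kx_\tau Z_\tau+kx_\tau W_\tau+W_\tau^2.
\end{equation}
The stopped Brownian motion is bounded, because
$$
|W_{t\wedge\tau}|\leq|Z_{t\wedge\tau}|+k|x_{t\wedge\tau}|\leq1+k.
$$
Apply the optional stopping theorem at the bounded time $t\wedge\tau$, both to the continuous submartingale of Lemma \ref{lem:martingale}(b) and to the martingale $(W_t^2-t)$. This gives
$$
\E[x_{t\wedge\tau}W_{t\wedge\tau}]\geq0,\qquad\E W_{t\wedge\tau}^2=\E(t\wedge\tau).
$$
Letting $t\to\infty$, by bounded and monotone convergence we obtain $\E[x_\tau W_\tau]\geq0$ and $\E W_\tau^2=\E\tau>0$. Integration of \eqref{eq:identity} now yields $k\,\E[x_\tau Z_\tau]\leq1-\E\tau$. By \eqref{eq:distance},
$$
\|x-F_kx\|_1\geq1-\frac1k+\frac{\E\tau}{k}>1-\frac1k.
$$

\textbf{Step 3.} (\textit{Displacement on the whole space.}) Let $y\in L_1$ and $x=Qy$. By Step 1 we have $QF_ky=F_ky=F_kx$. Since $Q$ is nonexpansive, Step 2 gives
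$$
\|y-F_ky\|_1\geq\|Qy-QF_ky\|_1=\|x-F_kx\|_1>1-\frac1k.
$$

As $K\subset B_{L_1}$, the restriction of $F_k$ to $B_{L_1}$ shows that $\psi_{L_1}(k)\geq1-1/k$. The reverse inequality follows from \eqref{eq:Goebel}.
\end{proof}

\begin{rem}\label{rem:diameter}
The set $K$ has diameter one. To see this, let $x\in K$ and write $x_t=\int_0^ta_s\,dW_s$ as in (W1). The process $x_tW_t-\int_0^ta_s\,ds$ is a martingale. Hence Lemma \ref{lem:martingale}(b) and the uniqueness of the Doob--Meyer decomposition give $a\geq0$ almost everywhere. By the It\^o isometry, $\E[xy]\geq0$ for all $x,y\in K$; this is the FKG inequality on the Wiener space (compare \cite{Barbato}). Since $|u-v|\leq1-uv$ for $u,v\in[-1,1]$, we get $\|x-y\|_1\leq1$. On the other hand, \eqref{eq:Goebel} and Theorem \ref{thm:main} give $r(K)\geq1$. Thus
$$
d(F_k|_K)=\Big(1-\frac1k\Big)r(K)=\Big(1-\frac1k\Big)\operatorname{diam}K,
$$
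and \eqref{eq:Goebel} cannot be improved for weakly compact sets. For $k=1$ we obtain a nonexpansive self-mapping of a weakly compact convex set without fixed points, a phenomenon discovered by Alspach \cite{Alspach}.
\end{rem}

\section{Extremality in Lebesgue spaces}\label{sec:Lebesgue}

We now carry Theorem \ref{thm:main} over to other measures and other exponents. The strict inequality in that theorem corresponds to the following notion.

\begin{dfn}[\cite{BWW}]
A Banach space $X$ is \emph{strictly extremal} if for every $k>1$ there is a $k$-Lipschitz mapping $T:B_X\to B_X$ such that $\|x-Tx\|>1-1/k$ for all $x\in B_X$.
\end{dfn}

For the spaces $L_1(\mu)$ we have a complete answer.

\begin{thm}\label{thm:L1mu}
Let $\mu$ be a measure such that $X=L_1(\mu)$ is infinite dimensional. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X$ is strictly extremal;
\item[(ii)] $X$ is extremal;
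\item[(iii)] $\psi_X(k)=1-1/k$ for some $k>1$;
\item[(iv)] $X$ is not isometric to $\ell_1(\Gamma)$ for any set $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).

To prove (iii) $\Rightarrow$ (iv), suppose that $X=\ell_1(\Gamma)$, and let $T:B_X\to B_X$ be $k$-Lipschitz with $k>1$. Start with a countably infinite set $\Gamma_0\subset\Gamma$. If $\Gamma_n$ is countable, then $T(B_{\ell_1(\Gamma_n)})$ is separable, so it lies in $\ell_1(\Gamma_{n+1})$ for some countable $\Gamma_{n+1}\supset\Gamma_n$. By continuity, $T$ maps the unit ball of $\ell_1(\bigcup_n\Gamma_n)$ into itself. Hence $d(T)\leq\psi_{\ell_1}(k)$. By Theorem \ref{thm:l1}, $\psi_X(k)\leq\psi_{\ell_1}(k)<1-1/k$.

Assume (iv). If every set of finite positive measure contained an atom, each such set would be, up to a null set, a countable disjoint union of atoms. The normalized indicators of the atoms of finite measure would then identify $X$ with some $\ell_1(\Gamma)$. Thus there is a set $E$ with $0<\mu(E)<\infty$ on which $\mu$ is nonatomic. Choose a measurable function $\varphi:E\to[0,1]$ that is uniformly distributed with respect to $\mu/\mu(E)$. Restriction to $E$, followed by conditional expectation given $\varphi$, is a norm one projection of $X$ onto an isometric copy of $L_1[0,1]$. Now (i) follows from Theorem \ref{thm:main} and Lemma \ref{lem:transfer} below.
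\end{proof}

Here is the standard transfer principle used in the last line.

\begin{lem}\label{lem:transfer}
Let $R$ be a norm one linear projection of a Banach space $X$ onto a subspace $Y$. Then $\psi_X\geq\psi_Y$. If $Y$ is strictly extremal, so is $X$.
\end{lem}

\begin{proof}
If $T:B_Y\to B_Y$ is $k$-Lipschitz, then $T\circ R$ is a $k$-Lipschitz self-mapping of $B_X$. Both assertions follow from the inequality
$$
\|x-TRx\|\geq\|R(x-TRx)\|=\|Rx-TRx\|,
$$
valid for all $x\in B_X$.
\end{proof}

The mapping $F_k$ cannot be used directly in $L_p$ for $p>1$, since its values have modulus one and so $\|F_kx-F_ky\|_p^p=2^{p-1}\|F_kx-F_ky\|_1$. Averaging over the starting point of the Brownian motion removes this difficulty at a small cost.

\begin{thm}\label{thm:Lp}
Let $1<p<\infty$ and $1/p+1/q=1$. For all $k\geq1$ and $0<\varepsilon\leq1$,
\begin{equation}\label{eq:Lp}
\psi_{L_p}(k)\geq1-\frac{1}{k\,\varepsilon^{1/q}}-\frac\varepsilon2.
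\end{equation}
In particular, $\psi_{L_p}(k)\to1-1/k$ as $p\to1$, uniformly in $k\geq1$.
\end{thm}

\begin{proof}
For $x\in L_\infty$ put
$$
S_\varepsilon x=\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}S(x+r)\,dr.
$$
By Lemma \ref{lem:S}, this is the integral of a continuous $L_1$-valued function. The same lemma shows that $S_\varepsilon$ is order preserving and nonexpansive for $\|\cdot\|_1$, and that
\begin{equation}\label{eq:approx}
\|S_\varepsilon x-Sx\|_1\leq\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}|r|\,dr=\frac\varepsilon2.
\end{equation}
Since the values of $S$ have modulus one, we have $|S_\varepsilon x|\leq1$ and, for each constant $c\geq0$,
$$
S_\varepsilon(x+c)-S_\varepsilon x=\frac1{2\varepsilon}\left(\int_{\varepsilon}^{\varepsilon+c}S(x+r)\,dr-\int_{-\varepsilon}^{-\varepsilon+c}S(x+r)\,dr\right)\leq\frac c\varepsilon.
$$
Lemma \ref{lem:order}(b), with $b=1/\varepsilon$, shows that $S_\varepsilon$ is $\varepsilon^{-1/q}$-Lipschitz for $\|\cdot\|_p$.

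Let $\kappa=k\,\varepsilon^{1/q}$. If $\kappa<1$, the right-hand side of \eqref{eq:Lp} is negative, so we may assume that $\kappa\geq1$. By Theorem \ref{thm:retraction}, the formula $Gx=S_\varepsilon(\kappa Qx)$ defines a $k$-Lipschitz self-mapping of $B_{L_p}$. For $x\in B_{L_p}$, inequality \eqref{eq:approx} and Theorem \ref{thm:main} give
$$
\|x-Gx\|_p\geq\|x-Gx\|_1\geq\|x-F_\kappa x\|_1-\frac\varepsilon2>1-\frac1\kappa-\frac\varepsilon2.
$$
This proves \eqref{eq:Lp}. Taking $\varepsilon=1/q$, we obtain
$$
0\leq1-\frac1k-\psi_{L_p}(k)\leq q^{1/q}-1+\frac1{2q},
$$
and the last expression tends to zero as $q\to\infty$.
\end{proof}

Theorem \ref{thm:Lp} does not give the exact value of $\psi_{L_p}$ for any fixed $p>1$, and our method does not determine $\psi_{\ell_1}$.

We close with two examples. The first lists further strictly extremal spaces. The second shows that the implication (ii) $\Rightarrow$ (i) of Theorem \ref{thm:L1mu} fails for general Banach spaces.

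\begin{exa}
By the Lebesgue decomposition, $L_1[0,1]$ is the range of a norm one projection on the space of measures $C[0,1]^*$. Hence $C[0,1]^*$ is strictly extremal. So is the Bochner space $L_1([0,1],Y)$ for every Banach space $Y\neq\{0\}$. Indeed, choose $y\in Y$ and $y^*\in Y^*$ with $\|y\|=\|y^*\|=y^*(y)=1$, and apply Lemma \ref{lem:transfer} to the projection $f\mapsto(y^*\circ f)\,y$.
\end{exa}

\begin{exa}
Let
$$
X=\Big(\bigoplus_{n=1}^\infty L_{1+1/n}[0,1]\Big)_{\ell_2}.
$$
This space is separable and reflexive. Each summand is the range of a norm one projection, so $X$ is extremal by Lemma \ref{lem:transfer} and Theorem \ref{thm:Lp}.

However, $X$ is not strictly extremal. Its summands are uniformly convex and therefore have normal structure, a property preserved by $\ell_2$-sums \cite{Landes}. By Kirk's theorem \cite{Kirk}, in a reflexive space with normal structure every nonexpansive self-mapping of a nonempty bounded closed convex set has a fixed point. If $T:B_X\to B_X$ is $k$-Lipschitz, we apply this to $\frac1kT$ and find $x\in B_X$ with $x=\frac1kTx$. For this point,
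$$
\|x-Tx\|=\Big(1-\frac1k\Big)\|Tx\|\leq1-\frac1k.
$$
\end{exa}

\end{document}
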